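\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tensor}[1]{\otimes_{#1}}
\newcommand{\rcomod}[1]{\mathcal{M}^{#1}}
\newcommand{\rmod}[1]{\mathcal{M}_{#1}}
\newcommand{\Hom}[3]{\mathrm{Hom}_{#1}(#2,#3)}
\newcommand{\rend}[2]{\mathrm{End}({#2}_{#1})}
\newcommand{\comatrix}[1]{\Sigma^* \otimes_{#1} \Sigma}
\newcommand{\can}{\mathit{can}}

\begin{document}
\title{Galois comodules: Projective Generators, Descent, and a
Self-dual Proof of the Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

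\section*{Introduction}

Let $\Sigma$ be a right comodule over an $A$--coring $\fC$, with
endomorphism ring $T$. L.~El Kaoutit and J.~G\'omez-Torrecillas proved
that, for ${}_A\fC$ flat, $\Sigma$ is a finitely generated projective
generator precisely when $\Sigma_A$ is finitely generated and projective,
the canonical map $\can : \comatrix{T} \to \fC$ is bijective, and
${}_T\Sigma$ is faithfully flat. With two further equivalent conditions,
this is their main result \cite[Theorem 3.2]{EG}. It extends
T.~Brzezi\'nski's theorem on corings with a grouplike element
\cite[Theorem 5.6]{Br1}, which in turn covers M.~Cipolla's noncommutative
descent \cite{Ci} and the descent part of H.-J.~Schneider's theorem on
Hopf modules \cite{Sch}.

The proofs known to us treat the generator side and the flat side by
different means. The original one applies the Gabriel--Mitchell theorem in
one direction. In the other, it makes $\Sigma^*$ a bicomodule and imports
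two results on cotensor products. Brzezi\'nski and R.~Wisbauer
\cite[18.27]{BW} (see \cite[Theorem 2.1]{Br2}), and S.~Caenepeel, E.~De
Groot and J.~Vercruysse \cite[Theorems 3.8 and 3.9]{CDV}, first
characterize generators by flatness over $T$, and bring in projectivity
afterwards. More general versions rest on a theorem of Beck type \cite{Go},
or use the Gabriel--Popescu theorem \cite{GV}.

Our purpose is to show that only one of the two sides has to be proved. In
terms of the adjoint functors $F = - \tensor{T} \Sigma$ and
$H = \Hom{\fC}{\Sigma}{-}$, the two sets of hypotheses give the following.
\begin{center}
\small
\begin{tabular}{ll|ll}
$\Sigma_{\fC}$ projective: & $H$ is exact &
${}_T\Sigma$ flat: & $F$ is exact \\
and a generator: & $H$ is faithful &
and faithfully so: & $F$ is faithful \\
finitely generated: & the unit is invertible &
$\can$ bijective: & the counit is invertible \\
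 & on free modules & & on cofree comodules
\end{tabular}
\end{center}
Every module is a quotient of a free module, and every comodule embeds in a
cofree comodule. Nothing else about these two classes matters, so each
column is the other one read in the opposite categories. The few lines
which show that the left column makes $F$ an equivalence therefore prove
faithfully flat descent too. Those lines are classical, as are the other
ingredients, whose sources are given in Remark \ref{credit}. The
simplification consists in the duality and in what it allows us to omit
(Remark \ref{compare}).

Sections \ref{notions} and \ref{canonical} contain the definitions, with
the routine verifications needed to make the note self-contained. Section
\ref{main} proves the theorem, with all four of its conditions, and obtains
the Descent Theorem of \cite{EG} from the same lemma.

\section{Comodules and adjoint functors}\label{notions}

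Rings are unital algebras over a commutative ring, and functors are
additive. An object and its identity morphism share the same symbol. We
write $\rmod{A}$ for the category of right $A$--modules, and
$X^* = \Hom{A}{X}{A}$. A left module is \emph{faithfully flat} when
tensoring with it is an exact and faithful functor.

An exact and faithful functor $G$ between abelian categories commutes with
kernels, cokernels and homology, and sends no nonzero object to zero. So it
reflects isomorphisms and exactness. Hence, for a functor $F$ from an
abelian category to the domain of $G$,
\begin{equation}\label{test}
F \text{ is exact and faithful} \iff GF \text{ is exact and faithful.}
\end{equation}

An $A$--\emph{coring} \cite{Sw} is an $A$--bimodule $\fC$ with
coassociative and counital bimodule maps
$\Delta : \fC \to \fC \tensor{A} \fC$ and $\epsilon : \fC \to A$. A
\emph{right comodule} is a right $A$--module $M$ with a coassociative and
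counital $A$--linear map $\rho_M : M \to M \tensor{A} \fC$, written
$\rho_M(m) = m_{(0)} \tensor{A} m_{(1)}$. Comodules and colinear maps form
a category $\rcomod{\fC}$. Its direct sums and cokernels are those of the
underlying modules, and its bijective morphisms are invertible. If
${}_A\fC$ is flat, the kernel $L$ of a colinear map $f : M \to N$ is a
subcomodule, because
$\rho_M(L) \subseteq \mathrm{Ker}(f \tensor{A} \fC) = L \tensor{A} \fC$ and
$L \tensor{A} \fC \tensor{A} \fC$ embeds in
$M \tensor{A} \fC \tensor{A} \fC$. In that case $\rcomod{\fC}$ is thus
abelian, and the forgetful functor $U : \rcomod{\fC} \to \rmod{A}$ is exact
and faithful.

Still for ${}_A\fC$ flat, a comodule $\Sigma$ is \emph{projective} if
$\Hom{\fC}{\Sigma}{-}$ is exact, and a \emph{generator} if this functor is
faithful. It is \emph{finitely generated} if it belongs to every directed
family of subcomodules whose union is $\Sigma$; this certainly holds if
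$\Sigma_A$ is finitely generated. A colinear map from such a comodule to a
direct sum has only finitely many nonzero components, as one sees by taking
the preimages of the finite partial sums.

For any coring, the \emph{cofree} comodules are the $X \tensor{A} \fC$ with
$X \in \rmod{A}$ and coaction $X \tensor{A} \Delta$. The comodule axioms
say that $\rho_M$ is colinear and has the left inverse
$M \tensor{A} \epsilon$. Thus every comodule embeds in a cofree one. There
is also a bijection
\begin{equation}\label{cofree}
\Hom{A}{M}{X} \cong \Hom{\fC}{M}{X \tensor{A} \fC}, \qquad
f \mapsto (f \tensor{A} \fC) \circ \rho_M ,
\end{equation}
with inverse $g \mapsto (X \tensor{A} \epsilon) \circ g$.

Finally, let a ring $B$ act on the left of a comodule $\Sigma$ by colinear
maps. Give $Y \tensor{B} \Sigma$ the coaction $Y \tensor{B} \rho_\Sigma$.
We get the functors
\[
F = - \tensor{B} \Sigma : \rmod{B} \to \rcomod{\fC}, \qquad
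H = \Hom{\fC}{\Sigma}{-} : \rcomod{\fC} \to \rmod{B},
\]
and $F$ is left adjoint to $H$, with unit $\eta_Y(y)(u) = y \tensor{B} u$
and counit $\chi_M(f \tensor{B} u) = f(u)$.

\section{The canonical map as a counit}\label{canonical}

We recall from \cite{EG} the coring and the map which appear in the
theorem, and express the bijectivity of that map in terms of $\chi$.

Keep $B$ and $\Sigma$ as above, and suppose that $\Sigma_A$ is finitely
generated and projective, with dual basis $\{e_i, e_i^*\}$. Then
${}_A\Sigma^*$ is projective, and
$X \tensor{A} \Sigma^* \cong \Hom{A}{\Sigma}{X}$ through
$x \tensor{A} \varphi \mapsto x\varphi(-)$. In particular
$\Sigma \tensor{A} \Sigma^* \cong \rend{A}{\Sigma}$ as $B$--bimodules. The
element $e = \sum_i e_i \tensor{A} e_i^*$ corresponds to the identity, so
it commutes with $B$. Therefore the maps
\[
\varphi \tensor{B} u \mapsto \varphi \tensor{B} e \tensor{B} u, \qquad
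\varphi \tensor{B} u \mapsto \varphi(u)
\]
are well defined. They are the comultiplication and the counit of the
\emph{comatrix coring} $\comatrix{B}$, which coacts $B$--linearly on
$\Sigma$ by $u \mapsto e \tensor{B} u$. Coassociativity is evident, and the
counit laws are the dual basis identities. The \emph{canonical map} is the
$A$--bimodule map
\[
\can : \comatrix{B} \to \fC, \qquad
\can(\varphi \tensor{B} u) = \varphi(u_{(0)})u_{(1)} .
\]

\begin{proposition}\label{can}
The map $\can$ is bijective if and only if $\chi_Q$ is an isomorphism for
every cofree comodule $Q$. It is then an isomorphism of $A$--corings, and
the resulting isomorphism of categories
$\rcomod{\comatrix{B}} \cong \rcomod{\fC}$ identifies
$- \tensor{B} \Sigma : \rmod{B} \to \rcomod{\comatrix{B}}$ with $F$.
\end{proposition}

\begin{proof}
By \eqref{cofree}, we have an isomorphism of right $B$--modules
\[
\theta : X \tensor{A} \Sigma^* \cong \Hom{A}{\Sigma}{X}
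\cong H(X \tensor{A} \fC), \qquad
\theta(x \tensor{A} \varphi)(u) = x \tensor{A} \can(\varphi \tensor{B} u).
\]
This formula says that
$\chi_{X \tensor{A} \fC} \circ F(\theta) = X \tensor{A} \can$, which gives
the first assertion (take $X = A$ for the ``if'' part). Next, expanding
$u_{(0)}$ in the dual basis,
\begin{equation}\label{coaction}
\rho_\Sigma(u) = \sum_i e_i \tensor{A} \can(e_i^* \tensor{B} u).
\end{equation}
The counit law gives $\epsilon(\can(\varphi \tensor{B} u)) = \varphi(u)$,
while coassociativity and \eqref{coaction} give
\[
\Delta(\can(\varphi \tensor{B} u))
= \can(\varphi \tensor{B} u_{(0)}) \tensor{A} u_{(1)}
= \sum_i \can(\varphi \tensor{B} e_i) \tensor{A} \can(e_i^* \tensor{B} u).
\]
So $\can$ is a homomorphism of corings. By \eqref{coaction}, it carries the
comatrix coaction on $\Sigma$ to $\rho_\Sigma$, and this identifies the two
functors.
\end{proof}

\section{Projective generators and faithful flatness}\label{main}

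The proof rests on one observation about adjoint functors. Recall that a
left adjoint is an equivalence exactly when the unit and the counit are
isomorphisms \cite[IV.3, IV.4]{ML}.

\begin{lemma}\label{dual}
Let $F : \mathcal{A} \to \mathcal{B}$ be a functor between abelian
categories, with right adjoint $H$, unit $\eta$ and counit $\chi$. Suppose
that every object of $\mathcal{A}$ is a quotient of a member of a class
$\mathcal{P}$, and that every object of $\mathcal{B}$ embeds in a member of
a class $\mathcal{Q}$. Then these three conditions are equivalent:
\begin{enumerate}[(a)]
\item $H$ is exact and faithful, and $\eta_P$ is an isomorphism for all
$P \in \mathcal{P}$;
\item $\eta$ and $\chi$ are isomorphisms, that is, $F$ is an equivalence;
\item $F$ is exact and faithful, and $\chi_Q$ is an isomorphism for all
$Q \in \mathcal{Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equivalences are exact and faithful, so $(b)$ implies $(a)$ and $(c)$.

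$(a) \Rightarrow (b)$. Given $Y \in \mathcal{A}$, choose an exact sequence
$P_1 \to P_0 \to Y \to 0$ with $P_0, P_1 \in \mathcal{P}$. The left adjoint
$F$ is right exact, and hence so is $HF$. Thus $\eta_Y$ is the map induced
on cokernels by the isomorphisms $\eta_{P_1}$ and $\eta_{P_0}$, and it is
an isomorphism. For $M \in \mathcal{B}$, the composite
$H(\chi_M) \circ \eta_{HM}$ is the identity. So $H(\chi_M)$ is an
isomorphism, and therefore $\chi_M$ is one, $H$ being exact and faithful.

$(c) \Rightarrow (b)$. This is $(a) \Rightarrow (b)$ for the opposite
categories. There $H$ is left adjoint to $F$, the unit is $\chi$, the
counit is $\eta$, and $\mathcal{Q}$ takes the place of $\mathcal{P}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{EG}}]\label{structure}
For a right comodule $\Sigma$ over an $A$--coring $\fC$, put
$T = \rend{\fC}{\Sigma} \subseteq S = \rend{A}{\Sigma}$. Then these four
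conditions are equivalent:
\begin{enumerate}[(i)]
\item ${}_A\fC$ is flat, and $\Sigma$ is a finitely generated projective
generator of $\rcomod{\fC}$;
\item ${}_A\fC$ is flat, $\Sigma_A$ is finitely generated and projective,
$\can : \comatrix{T} \to \fC$ is a coring isomorphism, and
$- \tensor{T} \Sigma : \rmod{T} \to \rcomod{\comatrix{T}}$ is an
equivalence;
\item $\Sigma_A$ is finitely generated and projective,
$\can : \comatrix{T} \to \fC$ is a coring isomorphism, and ${}_T\Sigma$ is
faithfully flat;
\item ${}_A\fC$ is flat, $\Sigma_A$ is finitely generated and projective,
$\can : \comatrix{T} \to \fC$ is a coring isomorphism, and ${}_TS$ is
faithfully flat.
\end{enumerate}
\end{theorem}

\begin{proof}
Each condition implies that ${}_A\fC$ is flat and that $\Sigma_A$ is
finitely generated and projective. Only $(iii)$ and $(i)$ need comment.
Under $(iii)$, the functor
$- \tensor{A} \fC \cong (- \tensor{A} \Sigma^*) \tensor{T} \Sigma$ is
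exact. Under $(i)$, lift $\rho_\Sigma$ along the colinear surjection
\[
\bigoplus_{v \in \Sigma} \fC \to \Sigma \tensor{A} \fC, \qquad
(c_v) \mapsto \sum_v v \tensor{A} c_v .
\]
The lifting has finitely many nonzero components $h_i : \Sigma \to \fC$,
with indices $e_i \in \Sigma$, say. Applying $\Sigma \tensor{A} \epsilon$
to $\rho_\Sigma(u) = \sum_i e_i \tensor{A} h_i(u)$ gives
$u = \sum_i e_i\,\epsilon(h_i(u))$, so $\Sigma_A$ has a finite dual basis.

We may thus assume both properties. Take $B = T$ and apply Lemma \ref{dual}
to $F : \rmod{T} \to \rcomod{\fC}$, with the free modules as $\mathcal{P}$
and the cofree comodules as $\mathcal{Q}$. By Proposition \ref{can},
condition $(c)$ says that $\can$ is a coring isomorphism and that $F$ is
exact and faithful. It remains to recognize $(i)$--$(iv)$ among the
equivalent conditions $(a)$--$(c)$.

$(i) \Leftrightarrow (a)$. Since $\Sigma_A$ is finitely generated, so is
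the comodule $\Sigma$, and the unit
$T^{(J)} \to \Hom{\fC}{\Sigma}{\Sigma^{(J)}}$ is bijective for every set
$J$. Both conditions therefore say just that $H$ is exact and faithful.

$(ii) \Leftrightarrow (b)$. Under either condition $\can$ is an
isomorphism, since $(b)$ implies $(c)$. Proposition \ref{can} then
identifies the functor in $(ii)$ with $F$.

$(iii) \Leftrightarrow (c)$. Apply \eqref{test} with $G = U$.

$(iv) \Leftrightarrow (c)$. Under either condition $\can$ is an
isomorphism. The functor
$G = - \tensor{A} \Sigma^* : \rcomod{\fC} \to \rmod{T}$ is exact, as
${}_A\Sigma^*$ is projective. It is also faithful: if $G(f) = 0$ for a
colinear map $f : M \to N$, then $f \tensor{A} \fC = 0$ because
$\fC \cong \comatrix{T}$, so
$\rho_N \circ f = (f \tensor{A} \fC) \circ \rho_M = 0$ and $f = 0$. Now
apply \eqref{test} to
$GF = - \tensor{T} \Sigma \tensor{A} \Sigma^* \cong - \tensor{T} S$.
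\end{proof}

\begin{remark}\label{compare}
Two steps of the earlier treatments are no longer needed.

The first is the descent argument proper. In \cite{EG}, in
\cite[Propositions 1.3 and 2.4]{CDV} and in \cite[Section 1]{Go}, the right
adjoint is described as a particular equalizer, a cotensor product in the
first two cases. After tensoring with $\Sigma$, it is compared with
$M \to M \tensor{A} \fC \rightrightarrows M \tensor{A} \fC \tensor{A} \fC$,
and the isomorphism obtained is matched with the counit. This calls for a
left coaction on $\Sigma^*$, or its comonadic counterpart. In Lemma
\ref{dual} any presentation or copresentation will do, and the only diagram
commutes by naturality. Even the compatibility of $\can$ with the
comultiplications serves only to translate the wording of the theorem.

The second is the theory of generators. No theorem of Gabriel--Mitchell,
Gabriel--Popescu or Beck is quoted, and there is no preliminary theorem, as
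in \cite[18.27]{BW} or \cite[Theorem 3.8]{CDV}, relating generators to
flatness over their endomorphism rings. The implication
$(a) \Rightarrow (b)$, proved once, replaces both steps.
\end{remark}

\begin{remark}\label{credit}
The argument for $(a) \Rightarrow (b)$ is a standard proof of the
Gabriel--Mitchell theorem \cite{Ga,Mi}, with an arbitrary class in place of
the free modules. Free presentations are used in the same way for comodules
in \cite[Section 2]{Wi}. Reading the Galois condition as invertibility of
the counit is due to \cite[Lemma 3.1]{EG} for the comodule $\fC$, and to
\cite[18.26]{BW} and \cite[4.1]{Wi} for cofree and relatively injective
comodules. The last two works, where flatness then extends invertibility to
all comodules, are the closest to this note. The rest of Proposition
\ref{can} is in \cite[Section 2]{EG}, and the faithfulness of
$- \tensor{A} \Sigma^*$ on comodules is the idea behind
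$(iv) \Rightarrow (iii)$ in \cite{EG}. That projective comodules are
projective modules is \cite[18.20]{BW}. Finally, it is well known that
Morita theory and descent both follow from Beck's theorem \cite[VI.7]{ML},
in its monadic and comonadic forms. What we have not found in the
literature is the treatment of $(i)$ and $(iii)$ as dual conditions on a
single adjunction, for which the far more elementary Lemma \ref{dual}
suffices.
\end{remark}

Conditions $(b)$ and $(c)$ do not require $B$ to be the whole endomorphism
ring. The Descent Theorem therefore follows directly, without a comparison
of the comatrix corings over $B$ and over $T$.

\begin{corollary}[{\cite[Theorem 3.10]{EG}}]
Let $\Sigma$ be a $B$--$A$--bimodule, finitely generated and projective
over $A$, and put $\fC = \comatrix{B}$. The module ${}_B\Sigma$ is
faithfully flat exactly when ${}_A\fC$ is flat and
$- \tensor{B} \Sigma : \rmod{B} \to \rcomod{\fC}$ is an equivalence. The
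natural ring homomorphism $B \to \rend{\fC}{\Sigma}$ is then bijective.
\end{corollary}

\begin{proof}
Under either condition ${}_A\fC$ is flat. Moreover $\can$ is the identity,
because $\sum_i \varphi(e_i)e_i^* = \varphi$. By Proposition \ref{can} and
\eqref{test}, the first assertion is $(c) \Leftrightarrow (b)$ in Lemma
\ref{dual}. The homomorphism in the second assertion is $\eta_B$.
\end{proof}

\end{document}
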